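# Multifractal and exactly solvable extended states on a non-Hermitian mobility edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Hermitian quasiperiodic lattices of Wang, Wang and Chen have an exact mobility edge in the complex energy plane, described by an ellipse. The Lyapunov exponent locates this curve but does not determine the states on it. We study those states rigorously, for every mosaic period, every phase and every frequency of bounded type. The answer depends on the arithmetic of the angle along the ellipse. Outside a set of angles of Hausdorff dimension zero, all states are multifractal, with fractal dimension strictly between 0 and 1. This fails at a dense set of resonant angles, where finitely many couplings give explicit, fully extended states with a quadratic phase. We prove that these couplings are the only exceptions at such angles. We also prove that the fractal dimension is 0 outside the edge and 1 inside it, with logarithmic error bounds.

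*Introduction.*—Quasiperiodic chains can undergo a localization transition in one dimension [1]. In some of them the transition depends on energy, and the mobility edge is known exactly [2–4]. States at such a transition are expected to be multifractal. For the Hermitian Harper equation, this is supported by numerical, renormalization and Bethe-ansatz studies [5]. Rigorous results there include the absence of eigenvalues [6] and a power-law lower bound on a distinguished solution in the chiral gauge [7].

Complex potentials move the mobility edge off the real axis. Wang, Wang and Chen [8] obtained an exact non-Hermitian mobility edge (NHME) for a family of mosaic chains, and Li and Li [9] found mobility rings in a related model. Further rings, lines and arcs followed [10]. Recently Jiang *et al.* [11] wrote the edge of Ref. [8], at $\delta=0$, as a polynomial preimage of an ellipse and classified its reconnections. Becker and Oltman [12] analyzed finite Harper matrices with unimodular complex coupling. These exact results concern Lyapunov exponents and spectra. The fractal dimensions of the states, including the critical state displayed in Ref. [8], have been examined numerically. We know of no proof of their behavior on the NHME.

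In this work we prove that states on the NHME of Ref. [8] are multifractal at typical points of the curve. We also show that multifractality fails at a dense set of points, and we solve the exceptional states exactly. The Lyapunov exponent cannot distinguish the two cases, even after the phase is complexified.

*Model and states on the mobility edge.*—With unit hopping, the model of Ref. [8] is

$$
\phi_{j+1}+\phi_{j-1}+V_j\phi_j=E\phi_j,\qquad
V_j=\begin{cases}\dfrac{\lambda e^{i\gamma}\cos(2\pi jb+\theta)+\delta}{1-\alpha\cos(2\pi jb+\theta)},&j\in\kappa\mathbb Z,\\[2mm]0,&\text{otherwise.}\end{cases}\tag{1}
$$

We take $0<\alpha<1$, since the sign of $\alpha$ can be absorbed into $\theta$ and $\lambda$. The irrational $b$ is of bounded type, meaning that its continued fraction has bounded entries. The golden mean used in Ref. [8] is an example. Let $\Sigma$ be the spectrum of the infinite chain.

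Put $u_n=\phi_{\kappa n}$, $\omega=\kappa b$, $x=\theta/2\pi$, $a=2/\alpha$ and $\Lambda=\lambda e^{i\gamma}/\alpha$. Eliminating the clean sites, as in Ref. [11], gives

$$
u_{n+1}+u_{n-1}=v(x+n\omega)u_n,\qquad v(x)=\mathcal E-\frac{g}{a-2\cos2\pi x}.\tag{2}
$$

In terms of Chebyshev polynomials,

$$
\mathcal E=2T_\kappa(E/2)+\Lambda U_{\kappa-1}(E/2),\qquad g=a(\Lambda+\delta)U_{\kappa-1}(E/2).
$$

We exclude the $\kappa-1$ zeros of $U_{\kappa-1}(E/2)$ throughout. They have $\mathcal E=\pm2$ and never lie on the edge.

Write $a=s+s^{-1}$ and $\mathcal E=r+r^{-1}$, with $0<s<1$ and $|r|\le1$. The NHME is $|r|=s$. We parametrize it by an angle $\pi\sigma$:

$$
r=se^{i\pi\sigma},\qquad \mathcal E=a\cos\pi\sigma-i\sqrt{a^2-4}\,\sin\pi\sigma.\tag{3}
$$

On an interval $I$ of $N$ sites, the participation number is

$$
\mathcal P=\Big(\sum_{j\in I}|\phi_j|^2\Big)^2\Big/\sum_{j\in I}|\phi_j|^4 .
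$$

The fractal dimension FD is the large-$N$ behavior of $\ln\mathcal P/\ln N$. In each cell, $\phi$ is a fixed linear function of $(u_n,u_{n+1})$. The moments of $\phi$ and $u$ therefore agree up to bounded factors, and all proofs can be given for Eq. (2).

Let $Q_k'/Q_k$ be the convergents of $\omega$, and let $\|t\|$ be the distance from a real number $t$ to $\mathbb Z$.

**Theorem 1.** *Let $E\in\Sigma$. There are $C,\eta>0$ such that the following holds for every $\theta$, every nonzero solution of Eq. (1) and every interval with $N\ge C$.*

*(i) Outside the edge, where $|r|<s$, we have $\mathcal P\le C\ln N$.*

*(ii) Inside the edge, where $|r|>s$, we have $\mathcal P\ge N/(C\ln N)$.*

*(iii) On the edge, if*

$$
\liminf_{K\to\infty}\frac1K\sum_{k=1}^K\|Q_k\sigma\|>0,\tag{4}
$$

*then*

$$
N^{\eta}\le\mathcal P\le N^{1-\eta}.\tag{5}
$$

*Condition (4) fails only on a set of $\sigma$ of Hausdorff dimension zero.*

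The resonant angles $\sigma\equiv J\omega\pmod 1$, $J\in\mathbb Z$, violate (4). The reflection $n\to-n$ changes the sign of $\omega$, so it suffices to treat $J\ge0$. Put $q=e^{2\pi i\omega}$ and consider the $J\times J$ eigenvalue problem

$$
\nu_{k+1}f_{k+1}+d_kf_k+\nu_{J-k}f_{k-1}=gf_k,\qquad 0\le k<J,\quad f_{-1}=f_J=0,\tag{6}
$$

where

$$
\nu_k=rq^{-k}+r^{-1}q^k-\mathcal E,\qquad d_k=a\mathcal E-4\cos(\pi\omega)\cos\big(\pi[(2k+1)\omega-\sigma]\big).
$$

**Theorem 2.** *Let $E$ lie on the edge, with $\sigma\equiv J\omega \pmod 1$ and $J\ge0$.*

*(i) Suppose that $J\ge1$ and that $g$ is an eigenvalue of (6). Then $E\in\Sigma$. With $f(\zeta)=\sum f_k\zeta^k$ and $\zeta_n=e^{2\pi i(x+n\omega)}$, Eq. (2) has the solution*

$$
u_n=f(\zeta_n)\prod_{k=0}^{n-1}R(\zeta_k),\qquad R(\zeta)=\frac{1-sq\zeta}{r(1-\zeta/s)},\tag{7}
$$

*with the usual inverse product for $n<0$. It satisfies*

$$
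|u_n|^2\propto[1-\alpha\cos2\pi(x+n\omega)]\,|f(\zeta_n)|^2,
$$

*so $\mathcal P$ is of order $N$.*

*(ii) In every other case with $E\in\Sigma$, the bounds (5) hold as in Theorem 1.*

The smallest case is completely explicit. Take $\kappa=J=1$ and $\sigma=b$. Equation (6) reads $g=a\mathcal E-4\cos\pi b$, which together with Eq. (3) gives

$$
\lambda e^{i\gamma}=2(1-\alpha^2)\cos\pi b-\alpha\delta-2i\sqrt{1-\alpha^2}\sin\pi b,\qquad E=\delta+2\alpha\cos\pi b .
$$

This energy lies exactly on the NHME. Yet $|\phi_j|^2\propto1-\alpha\cos(2\pi jb+\theta)$, and $\mathcal P/N\to(1+\alpha^2/2)^{-1}$.

*Analytical derivation of the exact states.*—Complexify the phase to $z=x+iy$, and set $\zeta=e^{2\pi iz}$ and $y_*=\ln(1/s)/2\pi$. Let $L(y)$ be the Lyapunov exponent of

$$
A=\begin{pmatrix}v&-1\\1&0\end{pmatrix}.
$$

We use two results on analytic cocycles over an irrational rotation.

- For $SL(2,\mathbb C)$ cocycles, $L(y)$ is convex, with slopes in $2\pi\mathbb Z$ [13].
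- Suppose that a $2\times2$ cocycle, possibly singular, has distinct exponents and that its top exponent is locally affine in $y$. Then it is dominated, and its dominant direction is holomorphic in $z$ [14]. For $SL(2,\mathbb C)$, domination is uniform hyperbolicity.

We first recall the calculation of Ref. [8] in the form needed here. The matrix $Y=(1-\zeta/s)A$ is holomorphic for $|\zeta|<1/s$, and $Y(0)$ has eigenvalues $r^{\pm1}$. For $y\ge0$ its top exponent is

$$
L_Y(y)=L(y)+2\pi\max(0,y_*-y).
$$

This is convex and tends to $\ln(1/|r|)$ as $y\to\infty$. Since $v$ is even, so is $L$. Hence $L_Y$ can only have slopes $-2\pi$ and $0$, and

$$
L(y)=\max\{L(0),\,\ln(s/|r|)+2\pi|y|\},\qquad |y|<y_* .
$$

If $L(0)>\max\{0,\ln(s/|r|)\}$, the cocycle is uniformly hyperbolic and $E\notin\Sigma$. On the spectrum, therefore,

$$
L(y)=\max\{0,\,\ln(s/|r|)+2\pi|y|\},\qquad |y|<y_* .\tag{8}
$$

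Next, substituting (7) into (2) gives

$$
\frac{(1-s\zeta)(1-sq\zeta)}{r}f(q\zeta)+r\Big(1-\frac\zeta s\Big)\Big(1-\frac\zeta{qs}\Big)f(\zeta/q)=\big[\mathcal E(1-a\zeta+\zeta^2)+g\zeta\big]f(\zeta).\tag{9}
$$

This is a $q$-Heun equation. The existence of polynomial solutions of such equations at special parameters is known [15,16]. Here the termination condition is $r^2=s^2q^J$, which forces the energy onto the NHME.

Under this condition, take $\deg f<J$. The coefficients of $\zeta^0$ and $\zeta^{J+1}$ in (9) agree automatically because $\nu_0=0$. The remaining coefficients give (6). On the unit circle,

$$
|R(\zeta)|=\frac{|1-sq\zeta|}{|1-s\zeta|},\qquad |1-s\zeta|^2=(1+s^2)(1-\alpha\operatorname{Re}\zeta).
$$

The modulus of the product in (7) thus telescopes to the stated density. The solution is bounded, so $E\in\Sigma$. Equidistribution gives $\mathcal P/N$ a positive limit. This proves Theorem 2(i).

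For the converse we construct solutions of the same form at every spectral point of the edge. Define

$$
\Phi_n(z)=(-e^{-i\pi\sigma})^n\,e^{-2\pi i[nz+n(n-1)\omega/2]} .
$$

**Lemma 1.** *Let $|r|=s$ and $L(0)=0$. For $0<y<y_*$, Eq. (2) has solutions*

$$
\psi^\pm_n(z)=\Phi_n(z)^{\pm1}\beta^\pm(z+n\omega),\qquad \psi_0^-\psi_1^+-\psi_0^+\psi_1^-=1,
$$

*where the amplitudes $\beta^\pm$ are holomorphic and 1-periodic. In the situation of Theorem 2(ii), both norms $B^\pm(y)=\|\beta^\pm(\cdot+iy)\|_{L^2}$ diverge as $y\downarrow0$.*

*Proof.* Here $L_Y(y)=\ln(1/s)$ for all $y\ge0$. For $|\zeta|<1$, the two exponents of $Y$ sum to $2\ln\max(1,|\zeta|/s)<2\ln(1/s)$. Hence $Y$ is dominated on every such circle. Its dominant direction extends holomorphically to $0$, because $Y(0)$ has eigenvalues of different moduli.

Choose a nonvanishing holomorphic vector $\xi$ in this direction. Then $Y(\zeta)\xi(\zeta)=m(\zeta)\xi(q\zeta)$, where $m$ has no zeros and $m(0)=1/r$. Dividing Taylor coefficients by $q^k-1$ preserves convergence in the disc, since $|q^k-1|\ge c/k$. Applying this to $\ln[rm/(1-sq\zeta)]$, we can rescale $\xi$ so that $m=(1-sq\zeta)/r$. The first component $f$ of $\xi$ is then a nonzero solution of (9) in the unit disc.

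On $s<|\zeta|<1/s$ we have

$$
R(\zeta)=\Phi_1(z)\frac{\chi(q\zeta)}{\chi(\zeta)},\qquad \ln\chi(\zeta)=\sum_{k\ge1}\frac{(sq)^k(\zeta^k+\zeta^{-k})}{k(1-q^k)} .
$$

Thus we may take $\beta^+=\chi f$. The same identity displays the quadratic phase of the states (7). For $\beta^-$, take $\zeta$ times the amplitude constructed with $-\omega$ in place of $\omega$. The Wronskian is invariant under $z\to z+\omega$, so it is constant. It is nonzero because $\psi^-_n$ decays and $\psi^+_n$ is unbounded as $n\to+\infty$. We normalize it to 1.

Now let $r^2=s^2q^J$ with any $J\in\mathbb Z$, and suppose that $B^+$ does not diverge. Then $f$ belongs to the Hardy space $H^2$, and its boundary values solve (9). Replacing $\zeta$ by $1/\zeta$ shows that $f^\sharp(\zeta)=\zeta^{J-1}f(1/\zeta)$ also solves (9) on the circle.

The solutions $\Phi_n\,(\chi f)(\zeta_n)$ and $\Phi_n\,(\chi f^\sharp)(\zeta_n)$ have a Wronskian $\Delta\in L^1$, which obeys

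$$
\Delta(x)=\Phi_1(x)^2\Delta(x+\omega).
$$

Its Fourier coefficients satisfy $|\Delta_k|=|\Delta_{k+2}|$, so $\Delta=0$ by the Riemann–Lebesgue lemma. (Wronskian arguments of this kind appear in Ref. [6].) Hence $f^\sharp/f$ is invariant under the rotation and is a nonzero constant.

But $f$ has only Fourier modes $\ge0$, while $f^\sharp$ has only modes $\le J-1$. Therefore $J\ge1$, $f$ is a polynomial, and (6) holds. By the same argument for $-\omega$, $B^-$ diverges unless $J\le-1$. ∎

*Analytical derivation of multifractality.*—The full proof is in the Supplementary Material. It has three steps. First, when $L(0)=0$, adjacent intervals of equal length carry comparable mass. This gives the lower bound in (5). Second, the solutions $\psi^\pm$ form a well-conditioned basis on $N$ sites at heights $y\sim1/N$.

Third, suppose that $|u_n|^2$ were nearly uniform over many blocks of length $N$. After rescaling, this property continues analytically to $y\sim1/N$. There the density splits into four products of the $\psi^\pm$ with solutions of the conjugate equation. Two of them grow or decay exponentially and must drop out. The other two carry factors $e^{\mp2\pi in\sigma}$ and have vanishing mean, either by (4) or by the divergence of $B^\pm$. This is a contradiction. The density is thus uneven at a positive fraction of all scales, which gives the upper bound in (5).

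*Variations along the mobility edge.*—Every angle occurs in the family (1). For $\kappa=1$ and fixed $\mathcal E$, the couplings $g$ with $E\in\Sigma$ form the spectrum of a bounded operator, namely $a-2\cos2\pi(x+n\omega)$ times $\mathcal E$ minus the hopping operator. This set is nonempty. Any complex $g$ is realized by a choice of $\lambda e^{i\gamma}$.

Condition (4) holds for every rational noninteger $\sigma$, because $Q_k$ and $Q_{k+1}$ are coprime. Multifractal angles and angles supporting extended states are therefore both dense on the ellipse.

To bound the set where (4) fails, let $l_k$ be the integer nearest to $Q_k\sigma$, and write $Q_{k+1}=c_kQ_k+Q_{k-1}$. The integers $l_{k+1}-c_kl_k-l_{k-1}$ are bounded. Each vanishes unless one of the three corresponding distances $\|Q_j\sigma\|$ exceeds a fixed constant. If the $K$-th average in (4) is below $\epsilon$, at most $C\epsilon K$ of them are nonzero. Then $\sigma\in[0,2]$ lies in one of $Ce^{\epsilon'K}$ intervals of length $1/Q_K$, where $\epsilon'\to0$ with $\epsilon$. Failure of (4) requires this for infinitely many $K$, for every $\epsilon$. As $Q_K$ grows exponentially, the failure set has Hausdorff dimension zero.

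The states obeying (5) are multifractal in the strict sense that their generalized dimensions differ. Define

$$
\mathrm{FD}_p=\frac{\ln\sum_{n\in I}\big(|u_n|^2/\sum_{m\in I}|u_m|^2\big)^p}{(1-p)\ln N}.
$$

By Eq. (S6), every pair of adjacent sites carries at least a fraction $N^{-C}$ of the mass. Hence $\liminf_N\mathrm{FD}_p\ge(1-Cp)/(1-p)$ for $0<p<1$. This tends to 1 as $p\downarrow0$, whereas $\mathrm{FD}_2\le1-\eta$.

The bounds (5) also persist, with a smaller $\eta$, for eigenstates of an $N$-site chain whose energy is within $N^{-\epsilon}$ of such an $E$. The boundary conditions are arbitrary. Indeed, cut the chain into windows of length about $\ell=N^{\epsilon'}$, with $\epsilon'$ small. Lemma S1 bounds the transfer matrices at $E$ polynomially. By variation of constants, the eigenstate differs in each window from a solution at $E$ by a relative $\ell^2$ error of at most $1/\ell$. So (5) holds in each window up to constants. Summing over windows gives $c\ell^\eta\le\mathcal P\le CN\ell^{-\eta}$.

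*Summary.*—For the non-Hermitian butterfly models, the fractal dimension is 0 outside the mobility edge and 1 inside it. On the edge, all states are multifractal at typical angles. At resonant angles, the only exceptions occur at the eigenvalues of the finite matrix (6), where there are exact extended states. We have not treated the zero-dimensional set of nonresonant angles violating (4), or frequencies of unbounded type. The exponent $\eta$ comes from a compactness argument and is not explicit.

---

## Supplementary Material

Section S-1 proves a doubling estimate, parts (i) and (ii) of Theorem 1, and the lower bound in (5). Section S-2 controls the amplitudes of Lemma 1 near the real axis. Section S-3 proves the upper bound in (5), which completes both theorems.

We write $\|u\|_I$ for the $\ell^2$ norm on $I$, and $\asymp$ for equality up to constant factors. Since $\omega$ is of bounded type, any $N$ consecutive points of an orbit are $c/N$-separated and meet every arc of length $C/N$. We also use Furman's bound [17]: for each $y$ and $\epsilon>0$, the $n$-step transfer matrices have norm at most $Ce^{(L(y)+\epsilon)|n|}$, uniformly in $x$.

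### S-1. A doubling estimate and the states away from the edge

The quantities below come from subordinacy theory [18]. The choice of a horizontal line that avoids zeros follows Ref. [19], and the counting of resonant sites is in the spirit of Ref. [20]. Up to and including Lemma S1, $v$ may be any complex analytic periodic function.

Take two solutions $u,u'$ with unit Wronskian and put $D_{nm}(z)=u_nu'_m-u_mu'_n$. This does not depend on the choice, and it is an entry of a transfer matrix up to sign. Define

$$
D_I=(D_{nm})_{n<m\in I},\qquad W_I=\|D_I\|,\qquad w(N)=\max_xW_I(x)\quad(|I|=N\ge2).
$$

Thus $W_I\ge1$ is the area spanned by $u,u'$ in $\ell^2(I)$, and $W_{I+n}(z)=W_I(z+n\omega)$. For $I\subset I'$, every solution satisfies

$$
\|u\|_{I'}\le\frac{W_{I'}}{W_I}\|u\|_I,\tag{S1}
$$

$$
W_{I'}\|u\|_I\le2\|D\|_{I\times I'}\|u\|_{I'}.\tag{S2}
$$

For (S1), the map extending solutions from $I$ to $I'$ has two singular values, both at least 1, with product $W_{I'}/W_I$. For (S2), take the $\ell^2$ norm of the identity $D_{nm}u_k=D_{km}u_n+D_{nk}u_m$ over $k\in I$ and $n,m\in I'$. In (S2), $I$ may be a single site.

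On a fixed strip $W_I\le e^{CN}$, so the three-lines theorem gives

$$
W_I(x+iy)\le e^{CN|y|}w(N).\tag{S3}
$$

By Cauchy's estimate, $\|\partial_zD_I\|\le CNw(N)$ for $|y|\le1/N$.

Let $x_0$ maximize $W_I$. For fixed $K$ and large $N$, there are at most $C_K$ points $z_i$ such that

$$
W_I(z)\ge c_K\,w(N)\prod_i\big(N|z-z_i|\big),\qquad |z-x_0|\le K/N.\tag{S4}
$$

To see this, consider $\langle D_I(z),D_I(x_0)\rangle/w(N)^2$. It equals 1 at $x_0$ and is bounded on the disc of radius $4K/N$. Jensen's formula bounds the number of its zeros within radius $2K/N$. Divide them out and apply Harnack's inequality to the logarithm of the modulus.

**Lemma S1.** *If $L(0)=0$, there is $\rho>0$ such that*

$$
w(2N)\le Cw(N),\qquad W_I(z)\asymp w(N)\quad\text{for }|I|=N,\ |y|\le\rho/N.\tag{S5}
$$

*Proof.* Let $N=20\ell$ with $\ell$ large. Fix $K$ so that any $\ell$ consecutive orbit points meet $[x_0-K/N,x_0+K/N]$. Apply (S4) with $K+1$, and choose $y\in[0,1/N]$ at distance at least $c/N$ from every $\operatorname{Im}z_i$. Then $W_{I'}(x+iy)\ge cw(20\ell)$ for all $x$ and all intervals $I'$ of length $21\ell$.

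Cut $\mathbb Z$ into blocks $I_i$ of length $\ell$. Let $I'$ consist of the 21 blocks centered on $I_i$. By (S3), $\|D\|_{I_i\times I'}\le Cw(11\ell)$ at height $y$. Equation (S2) then gives, for solutions at that height,

$$
\max_{|i'-i|\le10}\|u\|_{I_{i'}}\ge c\,\frac{w(20\ell)}{w(11\ell)}\,\|u\|_{I_i}.
$$

Iterating and comparing with Furman's bound yields $cw(20\ell)/w(11\ell)\le e^{10\ell L(y)}$. Convexity and $L(0)=0$ give $L(y)\le Cy\le C/N$. The ratio is therefore bounded. Since $w$ is increasing, the first claim follows.

The derivative bound gives $W_I\ge w(N)/2$ on an arc of length $c/N$. Every orbit enters this arc within $CN$ steps. So $W_{I'}(x)\ge w(N)/2$ for all $x$ once $|I'|\ge C'N$. Together with doubling, this proves the second claim at $y=0$. The derivative bound extends it to $|y|\le\rho/N$. ∎

In particular $w(N)\le N^C$. By (S1), at real phases,

$$
\|u\|_{I'}\le C(|I'|/|I|)^C\|u\|_I,\qquad I\subset I',\quad |I|\ge2.\tag{S6}
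$$

**The lower bound in (5).** By (S6), each half of an interval of at least four sites carries a fixed fraction of its mass. Repeated bisection gives $|u_n|^2\le CN^{-2\eta}\|u\|_I^2$ for all $n\in I$ and some $\eta>0$. Hence $\mathcal P\ge N^\eta$ for large $N$.

**Inside the edge.** By (8), $L(y)=0$ for $|y|\le y_1$, for some $y_1>0$. Set $F(z)=(D_{0m}(z))_{|m|\le N}$ and $S=\max_x\|F(x)\|\ge1$. Lemma S1, applied on the lines $y=\pm y_1$, bounds $\|F\|$ there by $N^C$. The three-lines theorem gives $\|F(x+iy)\|\le N^{C|y|}S$, so $\|F'(x)\|\le CS\ln N$. Thus $\|F\|\ge S/2$ on an arc of length $c/\ln N$, and

$$
S^2\le C\ln N\int_0^1\|F\|^2dx\le C\,\frac{\ln N}{N}\,w(3N)^2 .
$$

The last step sums over $N$ translates of the origin. Equations (S2) and (S5) now give $|u_n|^2\le CN^{-1}\ln N\,\|u\|_I^2$ for every $n\in I$. This proves Theorem 1(ii).

**Outside the edge.** Let $L=L(0)>0$. Then $|D_{nm}(x)|\le Ce^{1.1L|n-m|}$, and subadditivity gives $w(\ell)\ge ce^{L\ell}$. Take $\ell=3\lceil C_0\ln N\rceil$. Around the maximum of $W_{[1,\ell]}$, choose a window of length $C/\ell$ that is met by any $\ell/3$ consecutive orbit points.

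By (S4), $W_{[1,\ell]}\ge e^{0.9L\ell}$ in this window, except on at most $C$ arcs of length $e^{-c\ell}$. These constants do not depend on $C_0$. For large $C_0$, the orbit visits each bad arc at most once during $I$.

Take a site $n\in I$ farther than $\ell$ from these visits and from the ends of $I$. It lies in the middle third of an interval $I'\subset I$ of length $\ell$ with $W_{I'}\ge e^{0.9L\ell}$. By (S2),

$$
|u_n|\le Ce^{-0.1L\ell}\|u\|_I\le N^{-1}\|u\|_I .
$$

The remaining $O(\ln N)$ sites therefore carry at least half the mass. The Cauchy–Schwarz inequality proves Theorem 1(i).

### S-2. The amplitudes near the real axis

From now on, $E\in\Sigma$ lies on the edge.

**Lemma S2.** *For small $y>0$,*

$$
B^+(y)B^-(y)\asymp y\,w(\lceil1/y\rceil),\qquad B^\pm(y')\asymp B^\pm(y)\quad(y\le y'\le2y).
$$

*Proof.* Take $N=\lfloor\rho/y\rfloor$ and $I=[0,N)$. At height $y$,

$$
cw(N)\le W_I\le\|\psi^+\|_I\|\psi^-\|_I .
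$$

Integration in $x$ gives $cw(N)\le CNB^+(y)B^-(y)$. This is the lower bound.

For the upper bound, expand $\beta^\pm=\sum_k\beta_k^\pm e^{2\pi ikz}$ and use

$$
\frac{D_{0n}(z)}{\Phi_n(z)}=\beta^-(z)\beta^+(z+n\omega)-\Phi_n(z)^{-2}\beta^+(z)\beta^-(z+n\omega).
$$

The left side is holomorphic across the real axis, where $|\Phi_n|=1$. Compute its $j$-th Fourier coefficient on the fixed line $y_1=y_*/3$. For $|j|\le N\le n$, the result is

$$
\sum_{|k|\le3N}\beta_k^+\beta_{j-k}^-q^{kn}+O(e^{-cN}).\tag{S7}
$$

Indeed, the last term contributes $O(e^{2\pi y_1(j-2n)})$. The terms with $|k|>3N$ are exponentially small because $|\beta_k^\pm|\le C\min(e^{2\pi ky_1},e^{4\pi ky_1})$.

We use the Montgomery–Vaughan inequality [21]. If the numbers $\xi_k$ are $d$-separated modulo 1, then over any $M$ consecutive integers $n$,

$$
\sum_n\Big|\sum_k b_ke^{2\pi in\xi_k}\Big|^2\ge(M-d^{-1})\sum_k|b_k|^2 .
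$$

Apply this to (S7) on $N\le n\le KN$, with $K$ a large constant, and sum over $j$. Parseval's identity and translation invariance give

$$
N\sum_{|k|,|k'|\le N/2}|\beta_k^+\beta_{k'}^-|^2\le2\sum_{n=N}^{KN}\int_0^1|D_{0n}|^2dx+O(e^{-cN})\le\frac{Cw(2KN)^2}{N}.\tag{S8}
$$

The negative modes of $\beta^\pm$ decay exponentially. For small $y$ it follows that

$$
B^\pm(y)^2\asymp\sum_k|\beta_k^\pm|^2e^{-4\pi|k|y}.\tag{S9}
$$

Multiply the two sums in (S9), and split the range $\max(|k|,|k'|)>1/y$ into dyadic shells. Equation (S8) and the doubling of $w$ give the upper bound.

Finally, each $B^\pm$ is decreasing up to constants, by (S9). Their product changes by a bounded factor between $y$ and $2y$. Hence so does each factor. ∎

At scale $N$, normalize $\Psi^\pm=\psi^\pm/(\sqrt N\,B^\pm(1/N))$. Let $y=\tau/N$, with $\tau$ in a compact subset of $(0,\rho)$. The mean-value inequality on disjoint discs of radius $c/N$ around the points $z+n\omega$, together with Lemma S2, gives

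$$
\|\Psi^\pm(z)\|_{[n,n+N)}\le Ce^{\pm2\pi\tau n/N}\qquad(n\in\mathbb Z).\tag{S10}
$$

On $I=[0,N)$, the two solutions span an area $W_I/(NB^+B^-)\ge c$. They are therefore a uniformly well-conditioned basis of the solution space.

All of this also applies to the conjugate equation, whose coefficient is $\overline{v(\bar z)}$ and whose angle is $-\sigma$. We mark its quantities with a tilde.

### S-3. The upper bound on the participation number

**Good scales.** In the situation of Theorem 2(ii), call every index $k$ good. Under condition (4), let the lower limit exceed $2\epsilon$, and call $k$ good if

$$
\sum_{l=k}^{k+m-1}\|Q_l\sigma\|\ge\epsilon m\qquad\text{for all }m\ge1.
$$

Good indices have positive lower density, by the usual proof of Pliss's lemma. Starting at 1, tile the integers by good singletons and by blocks of average below $\epsilon$. Stop when $[1,K]$ is first covered, say at $K'$. For large $K$,

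$$
2\epsilon K'\le\#\{\text{good }k\le K\}+\epsilon K' .
$$

Under (4), for each $T$ there is $c_T>0$ such that, for all large good $k$,

$$
\|j\omega-\sigma\|\ge c_T/Q_k\qquad(|j|\le TQ_k).\tag{S11}
$$

Otherwise, along a subsequence, $\|Q_{k+m}\sigma\|\le TQ_k/Q_{k+m+1}+o(1)$ for each fixed $m$. The main terms have a bounded sum over $m$, which contradicts goodness. In the resonant case, (S11) holds for all $j\ne J$ because $\omega$ is of bounded type.

Put $h(t)=\max(0,1-|t|)$.

**Lemma S3.** *Let $N=Q_k$ and $y=\tau/N$, with $0<\tau<\rho$ fixed. Then, uniformly in $x$,*

$$
\lim_{M\to\infty}\ \limsup_{k\to\infty,\ k\text{ good}}\ \Big|\frac1M\sum_nh\Big(\frac n{MN}\Big)\Psi_n^\pm\tilde\Psi_n^\mp\Big|=0 .
$$

*Proof.* The quadratic phases cancel, so

$$
\Psi_n^+\tilde\Psi_n^-=\frac{e^{-2\pi in\sigma}}{N}F(z+n\omega),\qquad F=\frac{\beta^+\tilde\beta^-}{B^+(1/N)\tilde B^-(1/N)}=\sum_jF_je^{2\pi ijz}.
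$$

By Lemma S2, $F$ has bounded $L^1$ norm on the lines at heights $y/2$ and $2y$. Hence $|F_j|e^{-2\pi jy}\le Ce^{-\pi\tau|j|/N}$. The Fejér kernel bounds the expression in the lemma by

$$
\sum_j|F_j|e^{-2\pi jy}\min\big\{1,(MN\|j\omega-\sigma\|)^{-2}\big\}.
$$

In each block of $N$ consecutive $j$, the points $j\omega-\sigma$ are $c/N$-separated. So the terms with $|j|>TN$ contribute at most $Ce^{-\pi\tau T}$. The terms satisfying (S11) contribute at most $C_TM^{-2}$.

Only $j=J$ in the resonant case remains. There $F_J$ is a fixed number divided by $B^+(1/N)\tilde B^-(1/N)$, so it tends to zero by Lemma 1. Let $k$, then $M$, then $T$ tend to infinity. The other product is treated in the same way, using the divergence of $B^-$. ∎

**Lemma S4.** *There is $K$ with the following property. For every good $k\ge K$ and every nonzero solution at a real phase, the smoothed mass*

$$
\mathcal M(n)=\sum_jh\Big(\frac{j-n}{N}\Big)|u_j|^2,\qquad N=Q_k,
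$$

*satisfies $|\mathcal M(n)/\mathcal M(0)-1|>1/K$ for some $|n|\le KN$.*

*Proof.* Suppose not. Then there are good $k\to\infty$, phases $x_k$ and solutions $u^{(k)}$ such that $\mathcal M(n)\to1$ whenever $n/N$ stays bounded. We pass to subsequences freely.

*Step 1: rescaled translations.* For $\mathbf m=(m_1,m_2)\in\mathbb Z^2$, put $n_{\mathbf m}=m_1Q_k+m_2Q_{k+1}$. We may assume that

$$
n_{\mathbf m}/N\to t_{\mathbf m},\qquad N\big(n_{\mathbf m}\omega-m_1Q_k'-m_2Q_{k+1}'\big)\to X_{\mathbf m}.
$$

Both limits are additive in $\mathbf m$. Bounded type gives $|X_{\mathbf m}t_{\mathbf m}|\ge c$ for $\mathbf m\ne0$. Thus $\mathbf m\mapsto X_{\mathbf m}$ is injective, and its image is dense in $\mathbb R$. There are also sequences with $X_{\mathbf m}\to0$ and $t_{\mathbf m}\to+\infty$, and likewise with $t_{\mathbf m}\to-\infty$.

*Step 2: a holomorphic basis across the real axis.* Let $I=[0,N)$. Take solutions $\varphi^1,\varphi^2$ at $x_k$ that are orthonormal on $I$, and define

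$$
e^i_m(Z)=\frac1{W_I(x_k)}\sum_{n\in I}\overline{\varphi^i_n}\,D_{nm}(x_k+Z/N).
$$

These solve (2) at $z=x_k+Z/N$ and are orthonormal on $I$ at $Z=0$. By (S3) and (S5), after decreasing $\rho$, they are a uniformly well-conditioned basis for $|Z|<\rho$. Their norms on $[-TN,TN]$ are bounded for each fixed $T$.

By Montel's theorem, we may assume that the holomorphic limits

$$
G_{\mathbf m}^{ii'}(Z)=\lim_k\sum_nh\Big(\frac{n-n_{\mathbf m}}N\Big)e_n^i(Z)\,\overline{e_n^{i'}(\bar Z)}
$$

exist. Call $Z$ *flat* if there are four numbers $\Xi_{ii'}$ with

$$
\sum_{i,i'}G_{\mathbf m}^{ii'}(Z)\,\Xi_{ii'}=1\qquad\text{for all }\mathbf m.\tag{S12}
$$

*Step 3: flatness continues off the axis.* Every point $X_{\mathbf m'}\in(-\rho,\rho)$ is flat. Indeed, the translate of $u^{(k)}$ by $n_{\mathbf m'}$ is a solution at a phase whose rescaled position tends to $X_{\mathbf m'}$. Its norm on $I$ is bounded, so its coordinates in the basis $e^i$ converge to some $\xi_i$. Then $\Xi_{ii'}=\xi_i\bar\xi_{i'}$ solves (S12).

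The linear system (S12) is solvable exactly when its matrix and its augmented matrix have equal rank. Minors are holomorphic, so both ranks take their maximal values outside a discrete set. Since flat points are dense in $(-\rho,\rho)$, the two maxima agree. We can therefore fix a flat point $Z$ with $\tau=\operatorname{Im}Z>0$.

*Step 4: no such point is flat.* Define $G^{\pm\pm}_{\mathbf m}$ on the upper half-disc as above, using the products $\Psi^\pm_n\tilde\Psi^\pm_n$. By (S10), these limits may also be taken holomorphic. The changes of basis at $Z$ have bounded inverses, so (S12) becomes

$$
c_1G^{++}_{\mathbf m}(Z)+c_2G^{--}_{\mathbf m}(Z)+c_3G^{+-}_{\mathbf m}(Z)+c_4G^{-+}_{\mathbf m}(Z)=1.\tag{S13}
$$

By (S10), the mixed terms are bounded in $\mathbf m$, and $|G_{\mathbf m}^{--}(Z)|\le Ce^{-4\pi\tau t_{\mathbf m}}$. The identity $\Phi_{n+n'}(z)=\Phi_{n'}(z)\Phi_n(z+n'\omega)$ gives

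$$
|G^{++}_{\mathbf m+\mathbf m'}(Z)|=e^{4\pi\tau t_{\mathbf m'}}\,|G_{\mathbf m}^{++}(Z+X_{\mathbf m'})|.
$$

Apply (S13) at $\mathbf m+\mathbf m'$, and let $X_{\mathbf m'}\to0$ with $t_{\mathbf m'}\to+\infty$. The other three terms stay bounded, so $c_1G_{\mathbf m}^{++}(Z)=0$ for every $\mathbf m$. The opposite limit removes the second term in the same way.

Now average (S13) over $\mathbf m=(i,0)$ with weights $h(i/M)/M$, which sum to 1. Since $\sum_ih(i/M)h(t-i)=h(t/M)$, Lemma S3 shows that the left side tends to 0 as $M\to\infty$. The right side is 1, a contradiction. ∎

**Accumulation over scales.** For each large good $k$, let $2^l$ be the least power of two exceeding $(2K+3)Q_k$, and call this $l$ good. Since $\ln Q_k\asymp k$ and $Q_{k+2}\ge2Q_k$, good $l$ have positive lower density.

Cut any interval of good length $2^l$ into $2^{l_0}$ equal parts. Suppose that each part had mass within a factor $1\pm\epsilon_1$ of the average. Then $\mathcal M$ would be constant within distance $KQ_k$ of the center, up to a relative error $O(\epsilon_1+K2^{-l_0})$. For fixed small $\epsilon_1$ and large $l_0$, this contradicts Lemma S4. The fractions $p_i$ of mass in the parts therefore obey

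$$
\sum_ip_i^2\ge(1+c)\,2^{-l_0}.
$$

Now take an interval $I$ of length $2^n$. For $l\le n$, sum over its dyadic subintervals of length $2^l$ to define

$$
S_l=2^{-l}\sum_{|I'|=2^l}\|u\|_{I'}^4 .
$$

The Cauchy–Schwarz inequality gives $S_{l-1}\ge S_l$ for every $l$. For large good $l$ we have just shown that $S_{l-l_0}\ge(1+c)S_l$. For large $n$, at least $c'n$ such indices can be chosen $l_0$ apart. Hence $S_0\ge2^{\eta n}S_n$ for some $\eta>0$, which says that $\mathcal P\le2^{(1-\eta)n}$.

A general interval is covered by two subintervals whose common length is a power of two, and one of them carries at least half its mass. So $\mathcal P\le4N^{1-\eta}$ for all large $N$. Decreasing $\eta$ gives the upper bound in (5) and completes the proofs of Theorems 1 and 2. ∎
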